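\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fn}{\mathfrak n}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\blk}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}

\title{Uncertainty principles, optimal factorizations into circulant and diagonal matrices, and applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
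A generic complex $n\times n$ matrix is known to be a product of $2n-1$ circulant and diagonal matrices, while a parameter count shows only that $n+1$ factors are needed. We use extremal functions for the additive uncertainty principle on $\Z_n$ to close this gap: $n+1$ factors suffice for every $n\ge2$. With a generic window argument from time--frequency analysis, we also show that \emph{every} matrix is a product of $n+O(n^{1/2+\varepsilon})$ such factors, and of $n+6$ factors if $n$ is prime. As an application, we determine how many phase masks a Fourier optical circuit needs in order to realize an open set of unitary matrices.
\end{abstract}

\section{Introduction}

Diagonal matrices filter a signal on $\Z_n$ in time, and circulant matrices filter it in frequency. It is natural to ask how many such filters must be composed in order to obtain a general linear map. The question comes from diffractive optics, where each factor is a mask placed between two lenses \cite{MABS}. It has since reappeared in programmable photonics \cite{LLM} and in the design of structured neural networks \cite{MDAF}.

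A classical result states that every matrix has a factorization of this kind \cite{MABS,SSMRB}. Huhtanen and Per\"am\"aki showed that $2n-1$ factors suffice for a generic $n\times n$ matrix \cite{HP}. For unitary matrices and unimodular masks, there are constructions with about $6n$ masks \cite{LLM} and, for even $n$, with $2n+5$ masks \cite{GQ}. These are the best bounds known to us. On the other hand, a product of $k$ factors has only $k(n-1)+1$ free parameters, so $k\ge n+1$ is necessary. Numerical studies of layered circuits suggest that this count is essentially correct \cite{Say,MM}; see also \cite{AB} for criteria for the universality of such circuits.

Our aim is to remove the factor of two between these bounds. We prove that the optimal number of factors for a generic matrix is exactly $n+1$ (Corollary~\ref{cor:generic}). The same holds if the Fourier matrix is replaced by any matrices with enough nonzero minors (Theorem~\ref{thm:generic}). We then show that $(1+o(1))n$ factors suffice for all matrices, including the singular ones (Theorem~\ref{thm:all}).

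The approach comes from the work of Krahmer, Pfander and Rashkov on uncertainty principles for the short--time Fourier transform \cite{KPR}, which builds on \cite{LPW,Tao}. There, statements about supports are translated into statements about minors. A minor that depends on a window is then shown to be generically nonzero by isolating a term whose coefficient is a product of Fourier minors. For composite $n$, one can still rely on the minors with adjacent rows or columns. We apply these ideas to the Jacobian of the product map, with the masks in the role of windows. Two further ingredients are borrowed. The Jacobian criterion for matrix factorizations was used by Ye and Lim for Toeplitz factors \cite{YL}. The chirps of Section~\ref{sec:all} are those of the mutually unbiased bases in \cite{WF}.

Section~\ref{sec:background} fixes notation and collects the facts on minors and supports that we need. Section~\ref{sec:generic} treats generic matrices. Section~\ref{sec:all} treats arbitrary matrices, first for groups of prime order and then for groups of non-prime order, and ends with the questions that remain open. Applications are given in Section~\ref{sec:appl}. One analytic step is proved in the appendix.

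\section{Background and Notation}\label{sec:background}

Throughout, $n\ge2$, matrices are indexed by $\Z_n=\{0,\dots,n-1\}$, and $\omega=e^{2\pi i/n}$. We write $\|c\|_0=|\supp c|$, and we identify a function on $\Z_n$ with the corresponding diagonal matrix. A property holds for a \emph{generic} matrix if it holds on a nonempty Zariski open set. Such a set is dense and its complement has measure zero.

\subsection{Circulant matrices and the Fourier transform}

Let $F=(\omega^{-\xi a})_{\xi,a}$ be the Fourier matrix. Let $S$ be the cyclic shift, so that $S^j$ has ones in the positions $(b+j,b)$. We denote the algebra of diagonal matrices by $\cD$ and the algebra of circulant matrices by
$$\cC=\operatorname{span}\{S^j\}=F^{-1}\cD F=F\cD F^{-1}.$$
Adjacent factors of the same type can be merged, so only alternating products matter. We write $\cP_k=\cD\cC\cD\cdots$ for the set of alternating products of $k$ factors. Conjugation by $F$ turns these into the products that begin with a circulant.

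\begin{definition}
A \emph{scheme of length $k$} is a set of matrices of the form $\cD F_1\cD F_2\cdots F_{k-1}\cD$, where each $F_i\in\{F,F^{-1}\}$ is fixed.
\end{definition}

The transpose of a scheme is a scheme of the same length. The product of schemes of lengths $k$ and $l$ is a scheme of length $k+l-1$.

\begin{lemma}\label{lem:scheme}
Each scheme of length $k$ equals $\cP_kQ$ for a fixed invertible matrix $Q$.
\end{lemma}

\begin{proof}
With $Q_i=F_1\cdots F_i$ we have
$$D_0F_1D_1\cdots F_{k-1}D_{k-1}=D_0\,(Q_1D_1Q_1^{-1})\cdots(Q_{k-1}D_{k-1}Q_{k-1}^{-1})\,Q_{k-1}.$$
The matrix $F^2$ is a multiple of a permutation matrix. Hence $Q_i\cD Q_i^{-1}$ equals $\cD$ for even $i$ and $\cC$ for odd $i$.
\end{proof}

\subsection{Minors and supports}

\begin{definition}
An $n\times n$ matrix is \emph{admissible} if, for $1\le k\le n$, all $k\times k$ minors taken from its first $k$ rows or from its first $k$ columns are nonzero.
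\end{definition}

The first part of the next proposition is well known. The second part is an instance of the correspondence between minors and supports in \cite{KPR}.

\begin{proposition}\label{prop:minors}
\begin{enumerate}
\item Every minor of $F$ whose rows, or whose columns, are cyclically consecutive is nonzero. In particular, $F$ is admissible.
\item Let $U$ be admissible and $0\le k<n$. The row vectors $c$ with $\supp c\subseteq\{0,\dots,k\}$ and $(cU)_a=0$ for all $a<k$ form a line. Each nonzero vector on this line satisfies
\begin{equation}\label{eq:extremal}
\supp c=\{0,\dots,k\},\qquad \supp cU=\{k,\dots,n-1\}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{1.} Up to nonzero factors, such a minor is a Vandermonde determinant with distinct nodes.

\emph{2.} All maximal minors of the upper left $(k+1)\times k$ block of $U$ are nonzero. Its left kernel is therefore a line, spanned by the vector of these minors with alternating signs. If $(cU)_a=0$ for some $a\ge k$, then the minor with rows $0,\dots,k$ and columns $0,\dots,k-1,a$ vanishes, which is excluded.
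\end{proof}

The vectors in \eqref{eq:extremal} satisfy $\|c\|_0+\|cU\|_0=n+1$. For $U=F$ and $n$ prime, this is the case of equality in Tao's uncertainty principle \cite{Tao}. That principle fails for composite $n$, but the vectors \eqref{eq:extremal} still exist, and they are all that we need.

\section{Factorization of generic matrices}\label{sec:generic}

\begin{theorem}\label{thm:generic}
Let $U_1,\dots,U_n$ be admissible and $0\le k\le n$. The Zariski closure of the image of
$$X_k:\cD^{k+1}\longrightarrow\C^{n\times n},\qquad X_k(D_0,\dots,D_k)=D_kU_kD_{k-1}\cdots D_1U_1D_0,$$
has dimension exactly $n+k(n-1)$. In particular, a generic matrix lies in the image of $X_n$.
\end{theorem}

Taking $U_i=F$ and using Lemma~\ref{lem:scheme}, we obtain

\begin{corollary}\label{cor:generic}
A generic $n\times n$ matrix is a product of $n+1$ circulant and diagonal matrices, and it is not a product of fewer.
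\end{corollary}

To prove Theorem~\ref{thm:generic}, we compute the rank of the differential of $X_k$. Suppose that $D_0,\dots,D_k$ are invertible. By the product rule, the image of the differential is $E_kX_k$, where
\begin{equation}\label{eq:tangent}
E_0=\cD,\qquad E_{k+1}=\cD+(D_{k+1}U_{k+1})\,E_k\,(D_{k+1}U_{k+1})^{-1}.
\end{equation}
We compare $E_k$ with the space
$$\fp_k=\cD+\{\text{matrices that vanish outside their first $k$ rows}\},$$
which has dimension $n+k(n-1)$. The following lemma shows that each additional mask fills one more row.

\begin{lemma}\label{lem:row}
Let $U$ be admissible and $0\le k<n$. Let $\Lambda_t$ be the diagonal matrix whose first $k+1$ entries are $t$ and whose other entries are $1$. For every $Y\in\fp_{k+1}$ there are
$$Y_t\in\cD+(\Lambda_tU)\,\fp_k\,(\Lambda_tU)^{-1}$$
with $Y_t\to Y$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Let $W$ be the span of the first $k$ columns of $U$, and set
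$$\fq=\cD+U\fp_kU^{-1}=\cD+U\cD U^{-1}+\{\text{matrices with all columns in }W\}.$$
The space in the statement is $\Lambda_t\fq\Lambda_t^{-1}$. We split the indices into the first $k+1$ and the remaining $n-k-1$, so that
$$\Lambda_t\blk{M_{11}}{M_{12}}{M_{21}}{M_{22}}\Lambda_t^{-1}=\blk{M_{11}}{tM_{12}}{t^{-1}M_{21}}{M_{22}}.$$
By linearity, and since $\cD\subseteq\Lambda_t\fq\Lambda_t^{-1}$, it suffices to treat
$$Y=\blk A000\qquad\text{and}\qquad Y=\blk0B00.$$

Let $c=(c',0)$ be a vector as in \eqref{eq:extremal}, with $c'\in\C^{k+1}$. The projection of $W$ to the first $k+1$ coordinates has dimension $k$ and is annihilated by $c'$. It is therefore the hyperplane $\{z: c'z=0\}$. Lifting columns one at a time gives the following fact.
\begin{itemize}
\item[$(*)$] If $Z$ is a $(k+1)\times n$ matrix with $c'Z=0$, then $Z$ forms the first $k+1$ rows of a matrix in $\fq$ which has a zero column wherever $Z$ does.
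\end{itemize}

We begin with the block $A$. Since $c'$ has no zero entry, there is a diagonal matrix $\delta$ of size $k+1$ with $c'\delta=c'A$. Apply $(*)$ to $Z=(A-\delta,\ 0)$ and add $\delta$ back. This gives a matrix
$$M=\blk A0{M_{21}}0\in\fq,\qquad\text{and}\qquad \Lambda_tM\Lambda_t^{-1}\longrightarrow\blk A000.$$

We turn to the block $B$. By \eqref{eq:extremal}, as $D$ runs through $\cD$, the vector $cUD$ runs through all row vectors that vanish in the first $k$ coordinates. So $cUDU^{-1}$ runs through the annihilator of $W$, which has dimension $n-k$. Restrict this annihilator to the last $n-k-1$ coordinates. By Proposition~\ref{prop:minors}, the kernel of the restriction is the line $\C c$, so the restriction is onto. Hence there is $H\in U\cD U^{-1}$ with $c'H_{12}=c'B$.

Apply $(*)$ to $Z=(0,\ B-H_{12})$ and add $H$. This gives $M\in\fq$ with $M_{12}=B$, and
$$t^{-1}\Lambda_tM\Lambda_t^{-1}=\blk{t^{-1}M_{11}}{B}{t^{-2}M_{21}}{t^{-1}M_{22}}\longrightarrow\blk0B00.\qedhere$$
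\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generic}]
Scalars can be moved between the factors. On a dense set of parameters we may therefore normalize one entry in each of $D_1,\dots,D_k$ to be $1$. This shows that the dimension is at most $n+k(n-1)$.

For the reverse inequality, we prove the following claim by induction on $k$. Given finitely many $Y_i\in\fp_k$ and $\varepsilon>0$, there are invertible $D_0,\dots,D_k$ such that each $Y_i$ is within distance $\varepsilon$ of $E_k$.

For $k=0$ we have $E_0=\fp_0$. Now let $Y_i\in\fp_{k+1}$. By Lemma~\ref{lem:row}, we can fix $t$ so large that, with $T=\Lambda_tU_{k+1}$, each $Y_i$ is within $\varepsilon/2$ of a matrix $\delta_i+TY_i'T^{-1}$, where $\delta_i\in\cD$ and $Y_i'\in\fp_k$. The matrix $T$ is now fixed. By the induction hypothesis, we can choose $D_0,\dots,D_k$ and $Y_i''\in E_k$ with $\|T(Y_i'-Y_i'')T^{-1}\|<\varepsilon/2$ for all $i$. Setting $D_{k+1}=\Lambda_t$ in \eqref{eq:tangent} proves the claim.

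Apply the claim to a basis of $\fp_k$. Linear independence survives small perturbations, so $\dim E_k\ge n+k(n-1)$ for suitable masks. This proves the dimension formula. For $k=n$ the dimension is $n^2$. By Chevalley's theorem, the image of a polynomial map contains a nonempty Zariski open subset of its closure, and the last assertion follows.
\end{proof}

\section{Factorization of arbitrary matrices}\label{sec:all}

Corollary~\ref{cor:generic} implies that every invertible matrix $A$ is a product of $2n+1$ factors. Indeed, for generic $Y$, both $Y$ and $AY$ lie in $\cP_{n+1}$, and two factors merge in $A=(AY)Y^{-1}$. The main result of this section avoids this doubling. We write $\tau(n)$ for the number of divisors of $n$ and recall that $\tau(n)=O(n^\varepsilon)$ for every $\varepsilon>0$.

\begin{theorem}\label{thm:all}
Every complex $n\times n$ matrix is a product of at most
$$n+6\sqrt{n\,\tau(n)}+10$$
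circulant and diagonal matrices. If $n$ is prime, then $n+6$ factors suffice.
\end{theorem}

The proof splits a matrix into triangular factors and uses about $n/2$ masks for each of them. For this to work, the lower triangle must meet each cyclic diagonal in about $n/2$ entries. We therefore reorder $\Z_n$ as
$$0\prec1\prec-1\prec2\prec-2\prec\cdots,$$
that is, by decreasing values of $\cos\big(2\pi(a-\tfrac14)/n\big)$. Each initial segment of this order consists of cyclically consecutive residues. In this section and in the appendix, the words \emph{triangular} and \emph{leading minor} refer to $\prec$.

Let $\fn$ be the space of strictly lower triangular matrices. Then $\fn=\bigoplus_{j\neq0}\fn_j$, where $\fn_j$ consists of the matrices supported on the positions $(b+j,b)$ with
$$b\in A_j=\{b\in\Z_n:\ b\prec b+j\}.$$

\begin{lemma}\label{lem:order}
Let $0<j<n$ and $h=\lceil n/2\rceil$.
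\begin{enumerate}
\item The set $A_j$ consists of at most $h$ cyclically consecutive residues.
\item For each $v:A_j\to\C$ there is $u:\Z_n\to\C$ with $u(b+j)-u(b)=v(b)$ for all $b\in A_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{1.} We have
$$\cos\tfrac{2\pi(b-1/4)}n-\cos\tfrac{2\pi(b+j-1/4)}n=2\sin\tfrac{2\pi(b+j/2-1/4)}n\,\sin\tfrac{\pi j}n .$$
So $A_j$ is the set of residues in an open arc of length $n/2$.

\emph{2.} Define $u$ along the order $\prec$. Set $u(a)=u(a-j)+v(a-j)$ if $a-j\prec a$, and set $u(a)=0$ otherwise.
\end{proof}

\begin{definition}
A scheme $\cS$ is \emph{spanning} if there is a holomorphic map $\psi$, defined near a point $p$ of some $\C^m$ and with values in $\cS$, such that $\psi(p)=I$ and the image of $d\psi(p)$ projects onto $\fn$. The projection is taken along the upper triangular matrices.
\end{definition}

The next proposition turns this local condition into a global statement. Its proof is given in the appendix.

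\begin{proposition}\label{prop:reduction}
If there is a spanning scheme of length $k$, then $\cP_{2k+1}=\C^{n\times n}$.
\end{proposition}

We build spanning schemes from the chirp $\gamma(a)=e^{\pi ia(a+n)/n}$. This function is even and $n$-periodic, and it satisfies $\gamma(a+b)=\gamma(a)\gamma(b)\omega^{ab}$. For a window $g:\Z_n\to\C\setminus\{0\}$ and $C_0,\dots,C_{L-1}\in\cC$, we set
$$\psi_g(C_0,\dots,C_{L-1})=\prod_{m=0}^{L-1}(g\gamma^m)\,C_m\,(g\gamma^m)^{-1},$$
with the factors ordered from left to right. As written, this product has about $2L$ factors. Half of them can be removed.

\begin{lemma}\label{lem:chirp}
The map $\psi_g$ takes values in a scheme of length $L+2$, and $\psi_g(I,\dots,I)=I$. For $j\ne0$ and $0\le m<L$, the image of its differential at $(I,\dots,I)$ contains the matrix that is supported on the positions $(b+j,b)$, $b\in\Z_n$, and has the entries
\begin{equation}\label{eq:gabor}
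\frac{g(b+j)}{g(b)}\,\omega^{jbm}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\sum_a\gamma(a)\omega^{-a\xi}=\kappa/\gamma(\xi)$ with $\kappa=\sum_a\gamma(a)$, and $\kappa\neq0$ because $F$ is invertible. The $(\xi,\eta)$ entry of $F\gamma F^{-1}$ is therefore
$$\frac{\kappa}{n\,\gamma(\xi-\eta)}=\frac{\kappa\,\omega^{\xi\eta}}{n\,\gamma(\xi)\gamma(\eta)},\qquad\text{that is,}\qquad F\gamma F^{-1}=\kappa\,\gamma^{-1}F^{-1}\gamma^{-1}.$$
Writing $C_m=F^{-1}D_mF$, we obtain
\begin{align*}
\psi_g&=g\,F^{-1}D_0\,(F\gamma F^{-1})\,D_1\cdots(F\gamma F^{-1})\,D_{L-1}\,F\,\gamma^{1-L}g^{-1}\\
&\in\cD\,(F^{-1}\cD)^L\,F\,\cD .
\end{align*}
This is a scheme of length $L+2$. The image of the differential contains $(g\gamma^m)S^j(g\gamma^m)^{-1}$, which is $\gamma(j)^m$ times the matrix described in \eqref{eq:gabor}.
\end{proof}

\subsection{Groups of prime order}

\begin{proof}[Proof of Theorem~\ref{thm:all} for prime $n$]
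Take $g=1$ and $L=h$. For $j\neq0$, the numbers $\omega^{jb}$, $b\in A_j$, are distinct, and there are at most $h$ of them. So the Vandermonde matrix $(\omega^{jbm})_{b\in A_j,\,0\le m<h}$ has full row rank, and the matrices \eqref{eq:gabor} project to a spanning set of $\fn_j$. By Lemma~\ref{lem:chirp}, there is a spanning scheme of length $h+2$. Proposition~\ref{prop:reduction} gives $2h+5\le n+6$ factors.
\end{proof}

\subsection{Groups of non-prime order}

If $j$ generates a proper subgroup of $\Z_n$, then the nodes $\omega^{jb}$ may repeat on $A_j$, and a single window is no longer enough. We use several generic windows for the elements $j$ of large order, and we treat the elements of small order separately.

Fix an integer $L\ge1$ and set
$$R=\lceil h/L\rceil,\qquad \Sigma=\{j\in\Z_n\setminus\{0\}:\ j\text{ has additive order less than }L\}.$$

\begin{lemma}\label{lem:windows}
There are windows $g_1,\dots,g_R$ without zeros such that, for every nonzero $j\notin\Sigma$, the $RL$ vectors
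$$\Big(\frac{g_r(b+j)}{g_r(b)}\,\omega^{jbm}\Big)_{b\in A_j},\qquad 1\le r\le R,\quad 0\le m<L,$$
span $\C^{A_j}$.
\end{lemma}

\begin{proof}
Fix a nonzero $j\notin\Sigma$. By Lemma~\ref{lem:order}, we can split $A_j$ into sets $I_1,\dots,I_R$, each consisting of at most $L$ consecutive residues and possibly empty. The order of $j$ is at least $L$, so the nodes $\omega^{jb}$ are distinct on each $I_r$.

Consider the square matrix with rows $b\in A_j$, columns $(r,m)$ with $0\le m<|I_r|$, and entries $w_r(b)\,\omega^{jbm}$. Its determinant is a polynomial in the variables $w_r(b)$. The monomial $\prod_r\prod_{b\in I_r}w_r(b)$ has the coefficient
$$\pm\prod_r\det\big(\omega^{jbm}\big)_{b\in I_r,\ 0\le m<|I_r|}\neq0,$$
so the polynomial is nonzero.

Now write $g_r=e^{u_r}$ and apply part 2 of Lemma~\ref{lem:order}. This shows that the quotients $w_r(b)=g_r(b+j)/g_r(b)$, $b\in A_j$, can take arbitrary nonzero values. Hence the determinant is a nonzero Laurent polynomial in the entries of $g_1,\dots,g_R$. It remains to choose the windows outside the zero set of the product of these polynomials over $j$.
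\end{proof}

\begin{proposition}\label{prop:count}
For every $L\ge1$, each $n\times n$ matrix is a product of at most
\begin{equation}\label{eq:count}
2R(L+1)+4|\Sigma|+7
\end{equation}
circulant and diagonal matrices.
\end{proposition}

\begin{proof}
Take the windows from Lemma~\ref{lem:windows}. For $j\in\Sigma$ let $K_j=I+\varepsilon S^j$, where $0<\varepsilon<1$ is chosen below. These are invertible circulant matrices. Consider
$$\psi=\prod_{r=1}^R\psi_{g_r}(C_{r,0},\dots,C_{r,L-1})\ \prod_{j\in\Sigma}K_jD_jK_j^{-1}$$
as a function of $C_{r,m}\in\cC$ and $D_j\in\cD$. Let $p$ be the point at which all these variables equal $I$. Then $\psi(p)=I$.

By Lemma~\ref{lem:chirp}, the first product lies in a scheme of length $R(L+1)+1$. The second product lies in $\cD(\cC\cD)^{|\Sigma|+1}$, which is a scheme of length $2|\Sigma|+3$. So $\psi$ takes values in a scheme of length
$$k=R(L+1)+2|\Sigma|+3 .$$

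We show that this scheme is spanning. By Lemmas~\ref{lem:chirp} and~\ref{lem:windows}, the projection of the image of $d\psi(p)$ to $\fn$ contains $\fn_j$ for every nonzero $j\notin\Sigma$. For $j\in\Sigma$ and $u\in\cD$, the image of $d\psi(p)$ also contains
$$K_juK_j^{-1}=u+\varepsilon\,(S^ju-uS^j)+O(\varepsilon^2).$$
The diagonal matrix $u$ projects to zero. The commutator is supported on the positions $(b+j,b)$, where it has the entries $u(b)-u(b+j)$. By Lemma~\ref{lem:order}, the projections of these commutators fill $\fn_j$.

Consider the linear map that sends $(u_j)_{j\in\Sigma}$ to the component of $\varepsilon^{-1}\sum_jK_ju_jK_j^{-1}$ in $\bigoplus_{j\in\Sigma}\fn_j$. As $\varepsilon\to0$, it converges to a surjective map, so it is surjective for small $\varepsilon$. For such $\varepsilon$, the image of $d\psi(p)$ projects onto $\fn$. Proposition~\ref{prop:reduction} now gives $2k+1$ factors, which is \eqref{eq:count}.
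\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all} for general $n$]
Write $\tau=\tau(n)\ge2$ and take $L=\lceil\sqrt{n/\tau}\,\rceil$. For each divisor $e$ of $n$ there are at most $e$ elements of order $e$. Hence $|\Sigma|\le\tau(L-1)\le\sqrt{n\tau}$. From $RL\le h+L-1$ we obtain
$$2RL\le n+2L-1\le n+\sqrt{n\tau}+1,\qquad 2R\le\frac{n-1}L+2\le\sqrt{n\tau}+2 .$$
Thus \eqref{eq:count} is at most $n+6\sqrt{n\tau}+10$.
\end{proof}

Table~\ref{tab} compares the bounds for some values of $n$.

\begin{table}[ht]
\centering
\begin{tabular}{|l||c|c|c|c|}
\hline
$n$ & 101 & 256 & 1009 & 1024\\ \hline\hline
Generic matrices, \cite{HP} & 201 & 511 & 2017 & 2047\\ \hline
Generic matrices, Corollary~\ref{cor:generic} (optimal) & 102 & 257 & 1010 & 1025\\ \hline
All matrices & 107 & 307 & 1015 & 1123\\ \hline
\end{tabular}
\caption{Numbers of factors that suffice. The last row uses Theorem~\ref{thm:all} for the two primes, and \eqref{eq:count} with $L=16$ for $n=256$ and $n=1024$.}\label{tab}
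\end{table}

\subsection{Outlook}

The generic number of factors is now known exactly. The number needed for all matrices is known asymptotically, and up to an additive constant for prime $n$. We have not determined it exactly. The error term in Theorem~\ref{thm:all} is caused by the subgroups of $\Z_n$, which play no role in Corollary~\ref{cor:generic}. This suggests

\begin{conjecture}
There is a constant $c$ such that $\cP_{n+c}=\C^{n\times n}$ for all $n$.
\end{conjecture}

Theorem~\ref{thm:generic} does not extend directly to all finite Abelian groups. For example, no function on $\Z_2\times\Z_2$ has two nonzero values and three nonzero Fourier coefficients, so no ordering makes its Fourier matrix admissible. Finally, our proofs use masks with a very large dynamic range, and they give no useful bound on the condition numbers of the factors.

\section{Applications}\label{sec:appl}

\subsection{Programmable unitary circuits}

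In a lossless optical circuit, the mixing matrices $U_i$ are unitary and the masks are unimodular. Theorem~\ref{thm:generic} carries over to this setting in the same way as generic windows are replaced by unimodular ones in \cite{KPR}.

\begin{theorem}\label{thm:unitary}
Let $U_1,\dots,U_n$ be admissible unitary matrices, for example $U_i=n^{-1/2}F$. At almost every choice of $n+1$ unimodular masks, the map $X_n$ is a submersion into the unitary group $U(n)$. In particular, $n+1$ phase masks realize a set with nonempty interior in $U(n)$. With fewer masks, the realized set has Haar measure zero.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:generic}, some $n^2\times n^2$ minor of the complex Jacobian of $X_n$ is a nonzero polynomial in the entries of the masks. By induction on the number of variables, such a polynomial does not vanish identically on the torus of unimodular masks. Being real analytic there, it is nonzero almost everywhere.

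At such a point, the derivatives with respect to the phases span $\C^{n\times n}$ over $\C$. Their real span therefore has dimension at least $n^2=\dim U(n)$, and it lies in the tangent space of $U(n)$. This proves the first assertion. With at most $n$ masks, the realized set is a smooth image of a torus of dimension at most $n(n-1)+1<n^2$.
\end{proof}

Thus the parameter count is locally attained in every dimension. We do not claim that $n+1$ phase masks realize all of $U(n)$. For that problem, our results do not improve the bound in \cite{GQ}.

\subsection{Diffractive systems and structured networks}

Diffractive systems \cite{MABS} and linear diagonal--circulant networks \cite{MDAF} also allow the amplitudes of the masks to vary. By Theorem~\ref{thm:generic}, $n+1$ masks separated by Fourier transforms approximate every linear map on $\C^n$ to arbitrary accuracy, and no smaller number does. Moreover, each of the first $n+1$ masks after the initial one adds exactly $n-1$ independent parameters. By Theorem~\ref{thm:all} and Lemma~\ref{lem:scheme}, $(1+o(1))n$ masks realize every linear map exactly.

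\section{Appendix}

\subsection{Proof of Proposition~\ref{prop:reduction}}

Let $\cS$ be a spanning scheme of length $k$, with $\psi$ and $p$ as in the definition. Let $\mathcal N$ be the group of lower triangular matrices with unit diagonal. The first step uses the standard contraction of $\mathcal N$ by diagonal matrices.

\medskip\noindent\emph{Step 1: approximating triangular matrices.}
Each $X$ near $I$ factors uniquely and holomorphically as $X=\ell(X)\beta(X)$, with $\ell(X)\in\mathcal N$ and $\beta(X)$ upper triangular. The differential of $\ell$ at $I$ is the projection onto $\fn$. Hence $\ell\circ\psi$ is a submersion at $p$, and it has a local holomorphic section $\sigma$ with $\sigma(I)=p$. The matrix $B(N)=\beta(\psi(\sigma(N)))$ is upper triangular, and
$$N\,B(N)\in\cS\quad\text{for $N\in\mathcal N$ near $I$},\qquad B(I)=I .$$

Let $\Theta_t$ be the diagonal matrix with entries $1,t,\dots,t^{n-1}$ in the order $\prec$. For $N\in\mathcal N$, the matrix $N_t=\Theta_tN\Theta_t^{-1}$ is polynomial in $t$, and $N_0=I$. For upper triangular $B$, the matrix $\Theta_t^{-1}B\Theta_t$ is polynomial in $t$ as well, and at $t=0$ it is the diagonal part of $B$. Therefore
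$$f_t(N)=N\cdot\Theta_t^{-1}B(N_t)\,\Theta_t$$
is holomorphic and invertible for $(t,N)$ in a neighborhood of $\{0\}\times\mathcal N$, and $f_0(N)=N$. Since $\cD\cS\cD=\cS$, we have
$$f_t(N)=\Theta_t^{-1}\,N_tB(N_t)\,\Theta_t\in\cS\qquad\text{for }t\ne0 .$$

\medskip\noindent\emph{Step 2: matrices with nonzero leading minors.}
Let $1\le\rho\le n$. The matrices of rank $\rho$ form a complex manifold $\mathcal M$. Let $\Omega\subseteq\mathcal M$ be the open set on which the leading principal minors of orders $1,\dots,\rho$ are nonzero. On $\Omega$, Gaussian elimination yields holomorphic maps $N,N':\Omega\to\mathcal N$ and $\Delta:\Omega\to\cD$ with
$$X=N(X)\,\Delta(X)\,N'(X)^T.$$
Fix $X_*\in\Omega$. For $(t,X)$ near $(0,X_*)$, set
$$\Phi_t(X)=f_t(N(X))\,\Delta(X)\,f_t(N'(X))^T .$$
The outer factors are invertible, so $\Phi_t$ takes values in $\mathcal M$. Moreover, $\Phi_0$ is the identity. By the implicit function theorem, the equation $\Phi_t(X)=X_*$ has a solution for all small $t$. Taking $t\ne0$ gives $X_*\in\cS\cD\cS^T=\cS\cS^T$.

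\medskip\noindent\emph{Step 3: arbitrary matrices.}
Let $A$ have rank $\rho\ge1$. For $D,D'\in\cD$, consider $X=FDAD'F$. Let $J_r$ be the initial segment of $\prec$ with $r\le\rho$ elements. By the Cauchy--Binet formula, the leading principal minor of $X$ of order $r$ is
$$\sum_{|J|=|J'|=r}\det F_{J_r,J}\ \det A_{J,J'}\ \det F_{J',J_r}\ \prod_{a\in J}D(a)\prod_{b\in J'}D'(b).$$
The monomials in this sum are distinct. The Fourier minors are nonzero by Proposition~\ref{prop:minors}, and at least one of the minors of $A$ is nonzero. So the sum is a nonzero polynomial, and we can choose invertible $D,D'$ with $X\in\Omega$. By Step 2,
$$A=D^{-1}F^{-1}XF^{-1}D'^{-1}\in\cD F^{-1}\cS\,\cS^TF^{-1}\cD .$$
The set on the right is a scheme of length $2k+1$. It does not depend on $A$, and it contains $0$, so it equals $\C^{n\times n}$. By Lemma~\ref{lem:scheme}, $\cP_{2k+1}=\C^{n\times n}$. \hfill$\Box$

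\end{document}
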